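# Decidability Beyond Regularity for Grammar Logics with Converse

Claude

*Autonomous unpublished manuscript*

## Abstract

Grammar logics with converse extend tense logic with path axioms read off a context-free grammar. They have cut-free nested sequent calculi but are undecidable in general, and the known decision procedures require the grammar to be regular. We show that regularity is not the boundary of decidability, and we locate that boundary for a broad range of language families.

The unions of left quotients of a language form a lattice, which is finite iff the language is regular. An infinite lattice contains an infinite ascending chain, descending chain, or antichain. We prove that a grammar logic has the finite model property and is decidable whenever *at most one* of these three shapes occurs, provided that its non-regular languages do not mix forward and backward characters. For families generated from visibly pushdown languages by rational transductions, this criterion is exact and effective, and there are precisely three maximal decidable families. The new decidable logics include those of all prefix-closed grammars, as well as a finitely axiomatized logic with no primitive recursive decision procedure.

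## 1 Introduction

In 1988, Fariñas del Cerro and Penttonen [FP88] introduced *grammar logics* by reading production rules as modal axioms. In the context-free case, a rule $x\to x_1\cdots x_n$ becomes the *path axiom* $\langle x_1\rangle\cdots\langle x_n\rangle p\to\langle x\rangle p$. With converse modalities, such axioms capture many standard modal and tense logics, as well as the complex role inclusions of description logics [HS04].

The proof theory of these logics is well understood. Tiu, Ianovski, and Goré [TIG12] supplied cut-free nested calculi for all of them. Lyon [Lyo21] obtained such calculi from the relational semantics by structural refinement and used them to prove Lyndon interpolation. In these calculi, the grammar survives only in the side condition of a *propagation rule*, which sends a formula along any path whose string belongs to a given language. Lyon suggests that one may read off the (un)decidability of a logic from the languages needed in its propagation rules. This raises the question studied here: *which languages can be allowed?*

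The known answer is that regular languages can be allowed and arbitrary context-free languages cannot [BGM98, Dem01]. Regular grammar logics with converse are in ExpTime [DN05], admit filtration [KSZ14], and have terminating proof-search [TIG12]. Without converse, one can go further, since propositional dynamic logic remains decidable with visibly pushdown programs [LLS07]. That result is fragile, however. It fails with converse [Göl08] and with nominals [Bed24]. To our knowledge, no decidability theorem for grammar logics with converse has gone beyond regular languages.

Our answer is stated in terms of the lattice $\mathcal Q(L)$ of unions of left quotients of a language $L$. We call a set of languages *pure* if, among infinite ascending chains, descending chains, and antichains, at most one kind occurs in their lattices. The regular languages are those for which none occurs. The three kinds are exemplified, respectively, by

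$$L_>:=\{a^nb^m\mid n>m\},\qquad L_<:=\{a^nb^m\mid n<m\},\qquad L_{\neq}:=\{a^nb^m\mid n\neq m\}.$$

We work with *oriented* grammars, in which each non-regular language uses only forward or only backward characters. Formulae may use converse modalities freely, and every regular grammar is oriented. Our contributions are as follows.

▶ **Decidability (Thm. 1).** Every oriented grammar with pure languages has the finite model property, even for global consequence. Its logic is decidable if the languages are context-free.

▶ **Complexity (Thm. 2).** One such grammar is finite and has a logic that is not primitive recursive. Hence, the new logics are not regular ones in disguise.

▶ **Dichotomy (Thm. 3).** Let $\mathcal C$ be generated from visibly pushdown languages by rational transductions. Then all oriented grammar logics over $\mathcal C$ are decidable iff all have the finite model property iff $\mathcal C$ is pure iff $\mathcal C$ contains at most one of $L_<$, $L_>$, $L_{\neq}$.

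Several earlier ideas enter the proofs. The lattice $\mathcal Q(L)$ is closely related to Conway's factor theory [Con71], and the three test languages are classical [Ber79]. Selecting extremal worlds goes back to Fine [Fin85]. Czerwiński *et al.* [CLM+18] extracted finite automata from well-quasi-ordered invariants in order to separate languages of words. Our finite models are in the same spirit, but converse modalities force us to maintain a lower and an upper invariant simultaneously. The extraction of a periodic pattern in Sect. 6 is akin to arguments of Jančar and Šíma [JŠ21] and of Bergsträßer *et al.* [BGLZ22].

### 1.1 Outline

Sect. 2 recalls grammar logics, and Sect. 3 introduces quotient lattices. In Sect. 4 we construct finite models. Sect. 5 encodes counter machines, which yields our lower bounds, and Sect. 6 proves the dichotomy. Sect. 7 concludes.

## 2 Preliminaries for Grammar Logics

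We follow the notation of [DN05, Lyo21], using $x,y$ for arbitrary characters, $a,b,c$ for forward characters, and $r,s,t$ for strings.

**Definition 1 (System).** An *alphabet* $\Sigma$ is a finite set, partitioned into *forward* characters $\Sigma^+$ and *backward* characters $\Sigma^-$, with an involution $x\mapsto\bar x$ that exchanges the two parts. The converse of $s=x_1\cdots x_n$ is $\bar s:=\bar x_n\cdots\bar x_1$. A string is *forward* iff all of its characters are.

A *system* is a possibly infinite set $S$ of production rules $x\to s$ such that $x\to s\in S$ iff $\bar x\to\bar s\in S$. We write $L_S(s)$ for the set of strings derivable from $s$ in zero or more steps.

These are the CFCST systems of [Lyo21] over a finite alphabet. Note that $x\in L_S(x)$. When we display a system, we list only the rules with a forward head.

**Definition 2 (Formulae, Models).** Formulae are in negation normal form and are given by
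$$\phi::=p\mid\neg p\mid\phi\lor\phi\mid\phi\land\phi\mid\langle x\rangle\phi\mid[x]\phi,$$
with the usual abbreviations. We let $\langle x_1\cdots x_n\rangle$ stand for $\langle x_1\rangle\cdots\langle x_n\rangle$.

A *model* is a Kripke model $M=(W,(R_x)_{x\in\Sigma},V)$ in which $R_{\bar x}$ is the converse of $R_x$. For a string $s$, the relation $R_s$ is the corresponding composition. The model is an *$S$-model* iff $R_s\subseteq R_x$ for every $x\to s\in S$.

In an $S$-model, $R_s\subseteq R_x$ holds for every $s\in L_S(x)$. Conversely, any model with relations $E_x$ gives rise to an $S$-model, its *$S$-closure*, by putting $R_x:=\bigcup_{s\in L_S(x)}E_s$.

**Definition 3 (Consequence, Finite Model Property).** We write $\chi\models_S\phi$ iff $\phi$ is globally true in every $S$-model in which $\chi$ is globally true. The *grammar logic* of $S$ is $\mathsf{Km}(S):=\{\phi\mid\top\models_S\phi\}$. The system $S$ has the *global finite model property* iff every failure of $\models_S$ is witnessed by a finite $S$-model.

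The logic $\mathsf{Km}(S)$ is axiomatized over multi-modal tense logic by the path axioms of $S$ [Lyo21, Sect. 2.1].

**Lemma 1.** *If $S$ has the global finite model property and each $L_S(x)$ is context-free, then $\models_S$ and $\mathsf{Km}(S)$ are decidable.*

*Proof.* The $S$-models are defined by a recursively enumerable first-order theory, so $\models_S$ is recursively enumerable by the standard translation. A finite model is an $S$-model iff, for all $(w,u)\notin R_x$, the regular language $\{s\mid wR_su\}$ is disjoint from $L_S(x)$. This can be decided, so the complement of $\models_S$ is recursively enumerable as well. ∎

**Definition 4 (Oriented System).** A system $S$ is *oriented* iff, for every $c\in\Sigma^+$, the language $L_S(c)$ is regular or consists of forward strings.

A *rational transduction* is a relation between strings computed by a finite automaton whose transitions read at most one character and write at most one character. The *full trio* generated by a set of languages consists of their images under rational transductions. Rational transductions compose and preserve context-freeness [Ber79]. If $L\neq\emptyset$, then the full trio generated by $L$ contains $R$ and $L\cup R$ for every regular language $R$.

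## 3 Quotient Lattices

In this section, we define purity, show that it is robust, and give large classes of pure languages. Chains and antichains are always understood to be infinite, and chains are strict.

**Definition 5 (Quotient Lattice).** For a language $L$, let $s^{-1}L:=\{t\mid st\in L\}$ and $X^{-1}L:=\bigcup_{s\in X}s^{-1}L$. The *quotient lattice* $\mathcal Q(L)$ is the set of all languages $X^{-1}L$, where $X$ is any set of strings, ordered by inclusion.

The lattice $\mathcal Q(L)$ is closed under arbitrary unions and under $A\mapsto x^{-1}A$. It is finite iff $L$ is regular.

**Definition 6 (Types, Purity).** A partial order is

▶ *ascending* iff it has no descending chain and no antichain, i.e. it is a well-partial-order;

▶ *descending* iff it has no ascending chain and no antichain;

▶ *flat* iff it has no ascending chain and no descending chain.

A language $L$ has one of these three *types* iff $\mathcal Q(L)$ does. A set of languages is *pure* iff there is a type that all of its members have.

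Each type passes to suborders and to finite products. For the first two types, the claim about products is Dickson's lemma. For the third, a chain in a product would be eventually constant in every coordinate.

**Lemma 2.** *Let $L$ be a language.*

*(i) $\mathcal Q(L)$ embeds, with its order reversed, into $\mathcal Q(L^R)$, where $L^R$ is the reversal of $L$. Hence, reversal exchanges ascending and descending chains and preserves antichains.*

*(ii) If $T$ is a rational transduction, then $\mathcal Q(T(L))$ embeds into a finite power of $\mathcal Q(L)$. Hence, $T(L)$ has every type that $L$ has.*

*Proof.* (i) For $A\in\mathcal Q(L)$, let $A':=\{s\mid st\in L\text{ for some }t\notin A\}$. The reversal of $A'$ belongs to $\mathcal Q(L^R)$. Moreover, $A$ is the union of the quotients $s^{-1}L$ with $s\notin A'$. Therefore, $A\subseteq B$ iff $B'\subseteq A'$.

(ii) Let $Q$ be the set of states of the transducer, and let $T_q$ be the transduction that it computes when started in $q$. Define $g((A_q)_{q\in Q}):=\bigcup_qT_q(A_q)$ on $\mathcal Q(L)^Q$.

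Given a set $X$ of strings, let $X_q$ contain the inputs on which the transducer can reach $q$ while writing a member of $X$. Then $X^{-1}T(L)=g((X_q^{-1}L)_q)$, so the image of $g$ contains $\mathcal Q(T(L))$. As $g$ preserves unions, each $B\in\mathcal Q(T(L))$ has a largest tuple $h(B)$ with $g(h(B))\subseteq B$, and in fact $g(h(B))=B$. Both maps are monotone, so $h$ is an order embedding. ∎

**Example 1.** The quotients of $L_>$ lie on two ascending chains, namely $(a^n)^{-1}L_>$ and $\{b^m\mid m<n\}$ for $n\in\mathbb N$. Thus, $\mathcal Q(L_>)$ is a monotone image of $(\omega+1)^2$. It follows that $L_>$ is ascending and that its lattice has an ascending chain. By reversal, $L_<$ is descending and its lattice has a descending chain. The quotients $(a^n)^{-1}L_{\neq}$ form an antichain, and $L_{\neq}$ is flat by the next proposition.

**Proposition 1.** *The set of strings to which a weighted automaton over a field assigns a non-zero weight is flat.*

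*Proof.* Let the weight of $s$ be $\iota\,\mu(s)\,\eta$, where $\mu$ is a morphism into square matrices. For $A\in\mathcal Q(L)$, let $V_A$ be the span of the vectors $\iota\,\mu(s)$ with $s^{-1}L\subseteq A$. Then $A=\{t\mid V_A\,\mu(t)\,\eta\neq\{0\}\}$. Hence, $\mathcal Q(L)$ embeds into the lattice of subspaces of a finite-dimensional space. ∎

Purity can also be guaranteed by a syntactic condition. Call a finite system *prefix-closed* iff each rule $c\to s$ with a forward head has a forward tail, and every non-empty prefix of $s$ is derivable from $c$. *Suffix-closed* systems are defined symmetrically.

**Proposition 2.** *If $S$ is prefix-closed (suffix-closed), then $L_S(c)$ is ascending (descending, resp.) for every $c\in\Sigma^+$.*

*Proof.* By Lem. 2, it suffices to treat the prefix-closed case. Let $\Gamma$ be the finite set of suffixes of tails of rules. For $r\in\Gamma$, let $N(r)$ be the union of the languages $L_S(r')$ over all prefixes $r'$ of $r$, including $\varepsilon$. For a sequence $\gamma=(r_1,\dots,r_h)$ over $\Gamma$, put $N(\gamma):=N(r_1)\cdots N(r_h)$.

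Let $st\in L_S(c)$ with $s\neq\varepsilon$. In a derivation tree, follow the path from the last character of $s$ up to the root, and let $r_j$ be the string of right siblings of the $j$-th node on this path. Then $t\in N(\gamma)$ for $\gamma=(r_1,\dots,r_h)$. Also $N(\gamma)\subseteq s^{-1}L_S(c)$, since each rule on the path may be cut off anywhere to the right of the path. Thus, $s^{-1}L_S(c)$ is a union of sets $N(\gamma)$.

Since $\varepsilon\in N(r)$, the map $N$ is monotone for the subsequence order. Consequently, every member of $\mathcal Q(L_S(c))$ has the form $\bigcup_{\gamma\in D}N(\gamma)$ or $L_S(c)\cup\bigcup_{\gamma\in D}N(\gamma)$, for a downward-closed $D\subseteq\Gamma^*$. Every such $D$ is a finite union of products of sets of the forms $\{r,\varepsilon\}$ and $\Delta^*$, where $r\in\Gamma$ and $\Delta\subseteq\Gamma$ [ACBJ04]. By two applications of Higman's lemma [Hig52], these sets $D$ are well-partially-ordered by inclusion. The claim follows because monotone images of well-partial-orders are again such. ∎

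## 4 Finite Models for Pure Systems

Before giving the construction, we explain the obstacle that it has to overcome. Suppose that $[c]\psi$ holds at a world and that we have moved away from it along the string $s$. What remains is the obligation that $\psi$ hold at the end of every path in $s^{-1}L_S(c)$. The obligations accumulated at a world therefore form an element of a quotient lattice, and in the non-regular case there are infinitely many of these.

To obtain a finite model, we must redirect edges to finitely many worlds. A successor can be replaced by one that tolerates *more* obligations, whereas a predecessor can be replaced by one that imposes *fewer*. We therefore attach two bounds to each world. Purity will provide finitely many extremal worlds for both bounds.

Throughout this section, $S$ is an oriented system such that $\{L_S(c)\mid c\in\Sigma^+\}$ is pure. We fix an $S$-model $M$ in which $\chi$ is globally true and $\phi$ is true somewhere. Let $\Phi$ be the set of subformulae of $\chi$ and $\phi$.

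We first prepare $M$ in two steps. For each $[x]\psi\in\Phi$ with $L_S(x)$ regular, take a complete deterministic automaton for $L_S(x)$, with initial state $q_0$, and a fresh variable $p_q$ for each of its states. Make $p_q$ true at $u$ iff $wR_su$ for some $w\Vdash[x]\psi$ and some $s$ leading from $q_0$ to $q$. The following formulae are then globally true:

**(A)** $\quad[x]\psi\to p_{q_0},\qquad p_q\to[y]p_{q\cdot y}\ \text{ for }y\in\Sigma,\qquad p_q\to\psi\ \text{ for final }q.$

Next, replace $M$ by an $\omega$-saturated elementary extension [BRV01, Ch. 2]. This preserves all of the above and gives us compactness:

**(C)** If each world of $M$ satisfies some formula of a set $\Theta$, then the same holds for a finite subset of $\Theta$.

The *colour* $\mathrm{col}(w)$ is the set of those members of $\Phi$ and those fresh variables that are true at $w$. There are finitely many colours, and we identify each colour with a formula that defines it. We say that $M$ has an *$x$-edge from $\sigma$ to $\tau$* iff $wR_xu$ for some $w$ of colour $\sigma$ and some $u$ of colour $\tau$.

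**Definition 7 (Bounds).** Let $I$ be the finite set of triples $(\sigma,c,\tau)$ such that $c\in\Sigma^+$, $L_S(c)$ is not regular, and $M$ has no $c$-edge from $\sigma$ to $\tau$. Let
$$\mathbf D:=\prod_{(\sigma,c,\tau)\in I}\mathcal Q(L_S(c)),$$
ordered componentwise. For $D\in\mathbf D$, put $D\cdot s:=(s^{-1}D_i)_{i\in I}$. For a world $w$, define $\mathrm{lo}(w),\mathrm{hi}(w)\in\mathbf D$ as follows, where $i=(\sigma,c,\tau)$:

▶ $\mathrm{lo}_i(w)$ is the union of the quotients $s^{-1}L_S(c)$ such that $w\Vdash\langle\bar s\rangle\sigma$;

▶ $\mathrm{hi}_i(w)$ is the largest member of $\mathcal Q(L_S(c))$ disjoint from $F_i(w):=\{t\mid w\Vdash\langle t\rangle\tau\}$.

**Lemma 3.** *Let $i=(\sigma,c,\tau)\in I$.*

*(i) $\mathrm{lo}(w)\le\mathrm{hi}(w)$.*

*(ii) If $wR_au$, then $\mathrm{lo}(w)\cdot a\le\mathrm{lo}(u)$ and $\mathrm{hi}(w)\cdot a\le\mathrm{hi}(u)$.*

*(iii) If $\mathrm{col}(w)=\sigma$, then $L_S(c)\subseteq\mathrm{lo}_i(w)$. If $\mathrm{col}(w)=\tau$, then $\varepsilon\notin\mathrm{hi}_i(w)$.*

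*Proof.* (i) A string in $\mathrm{lo}_i(w)\cap F_i(w)$ would give a path from colour $\sigma$ to colour $\tau$ with its string in $L_S(c)$. This yields a $c$-edge from $\sigma$ to $\tau$, contradicting $i\in I$.

(ii) If $w\Vdash\langle\bar s\rangle\sigma$, then $u\Vdash\langle\overline{sa}\rangle\sigma$, which gives the first claim. If $t\in F_i(u)$, then $at\in F_i(w)$. So $a^{-1}\mathrm{hi}_i(w)$ is a member of $\mathcal Q(L_S(c))$ disjoint from $F_i(u)$, which gives the second.

(iii) Take $s=\varepsilon$ and $t=\varepsilon$, respectively, in Def. 7. ∎

The next lemma is the only place where purity is used.

**Lemma 4 (Selection Lemma).** *There is a finite set $U$ of worlds such that, for each world $w$, there are $w^-,w^+\in U$ of the same colour as $w$ with $\mathrm{lo}(w^-)\le\mathrm{lo}(w)$ and $\mathrm{hi}(w)\le\mathrm{hi}(w^+)$.*

*Proof.* By purity, $\mathbf D$ is ascending, descending, or flat. We select the worlds $w^-$ and $w^+$ separately.

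*Selecting $w^-$.* If $\mathbf D$ is ascending, then for each colour the set of values of $\mathrm{lo}$ has finitely many minimal elements, and every value lies above one of them. We select one world for each minimal value.

Otherwise, $\mathbf D$ has no ascending chain. For every world $u$, each $\mathrm{lo}_i(u)$ is then the union of finitely many of the quotients that define it. Let $\theta_u$ be the conjunction of $\mathrm{col}(u)$ and the finitely many corresponding formulae $\langle\bar s\rangle\sigma$, for all $i\in I$. Then $u\Vdash\theta_u$, and every $w\Vdash\theta_u$ has the colour of $u$ and satisfies $\mathrm{lo}(u)\le\mathrm{lo}(w)$. By (C), finitely many of the $\theta_u$ cover $M$, and we select the corresponding worlds $u$.

*Selecting $w^+$.* If $\mathbf D$ is descending, we argue as in the first case above, using maximal values of $\mathrm{hi}$.

Otherwise, $\mathbf D$ has no descending chain. Fix $u$ and $i=(\sigma,c,\tau)$. For finite $F\subseteq F_i(u)$, let $H(F)$ be the largest member of $\mathcal Q(L_S(c))$ disjoint from $F$. These sets form a downward directed family, which must have a least element $H(F_i^0)$. This element is disjoint from all of $F_i(u)$ and hence equals $\mathrm{hi}_i(u)$. Let $\theta_u$ be the conjunction of $\mathrm{col}(u)$ and the formulae $\langle t\rangle\tau$ with $t\in F_i^0$, for all $i\in I$. Then $u\Vdash\theta_u$, and every $w\Vdash\theta_u$ has the colour of $u$ and satisfies $\mathrm{hi}(w)\le\mathrm{hi}(u)$. We conclude by (C) as before. ∎

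**Definition 8 (The Finite Model).** The worlds of $M'$ are the pairs $(w,D)$ with $w\in U$ and $D\in\{\mathrm{lo}(w),\mathrm{hi}(w)\}$. A variable is true at $(w,D)$ iff it is true at $w$. For $a\in\Sigma^+$, we let $(w,D)\,E_a\,(u,D')$ hold iff

▶ $M$ has an $a$-edge from $\mathrm{col}(w)$ to $\mathrm{col}(u)$, and

▶ $D\cdot a\le D'$.

The relation $E_{\bar a}$ is the converse of $E_a$. The model $M'$ is the $S$-closure of this structure.

**Lemma 5 (Truth Lemma).** *Let $(w,D)$ be a world of $M'$ and $\psi\in\Phi$. If $M,w\Vdash\psi$, then $M',(w,D)\Vdash\psi$.*

*Proof.* We argue by induction on $\psi$.

*Base case.* Literals are immediate from Def. 8.

*Inductive step.* The cases of $\land$ and $\lor$ follow directly from the inductive hypothesis. For the modal cases, we use Lem. 3 and the fact that $\mathrm{lo}(w)\le D\le\mathrm{hi}(w)$.

$\langle a\rangle\psi$, with $a$ forward. Choose $u$ with $wR_au$ and $u\Vdash\psi$. Then
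$$D\cdot a\le\mathrm{hi}(w)\cdot a\le\mathrm{hi}(u)\le\mathrm{hi}(u^+).$$
So $(u^+,\mathrm{hi}(u^+))$ is an $E_a$-successor of $(w,D)$, and it satisfies $\psi$ by the inductive hypothesis.

$\langle\bar a\rangle\psi$, with $a$ forward. Choose $u$ with $uR_aw$ and $u\Vdash\psi$. Then
$$\mathrm{lo}(u^-)\cdot a\le\mathrm{lo}(u)\cdot a\le\mathrm{lo}(w)\le D.$$
So $(u^-,\mathrm{lo}(u^-))$ is an $E_a$-predecessor of $(w,D)$, and it satisfies $\psi$.

$[x]\psi$. Suppose that $(w,D)\,E_s\,(u,D')$ with $s\in L_S(x)$. By the inductive hypothesis, it suffices to show that $\psi\in\mathrm{col}(u)$.

If $L_S(x)$ is regular, recall that each $E_y$-edge joins colours that are joined by a $y$-edge in $M$. Following $s$ and using (A), we obtain $p_{q_0\cdot s}\in\mathrm{col}(u)$, and hence $\psi\in\mathrm{col}(u)$.

Let $L_S(x)$ be non-regular. It suffices to show that $M$ has an $x$-edge from $\mathrm{col}(w)$ to $\mathrm{col}(u)$. By reversing the path if necessary, we may assume for this purpose that $x$ is a forward character $c$. Then $s$ is forward, as $S$ is oriented, and so $D\cdot s\le D'$. If there were no such edge, then $i:=(\mathrm{col}(w),c,\mathrm{col}(u))$ would belong to $I$. We would have $s\in\mathrm{lo}_i(w)\subseteq D_i$, and therefore $\varepsilon\in D'_i\subseteq\mathrm{hi}_i(u)$. This contradicts Lem. 3(iii). ∎

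**Theorem 1 (Finite Model Property and Decidability).** *Let $S$ be an oriented system such that $\{L_S(c)\mid c\in\Sigma^+\}$ is pure. Then $S$ has the global finite model property. If these languages are context-free, in particular if $S$ is finite, then $\models_S$ and $\mathsf{Km}(S)$ are decidable.*

*Proof.* The model $M'$ is a finite $S$-model. By Lem. 5, $\chi$ is globally true in it. Every colour of $M$ occurs in $U$, so $\phi$ is true somewhere in $M'$. Taking $\phi$ to be the negation of a non-consequence of $\chi$ gives the first claim. The second follows from Lem. 1. ∎

**Corollary 1.** *The logic of every prefix-closed or suffix-closed system is decidable and has the finite model property.*

*Proof.* Follows from Prop. 2 and Thm. 1. ∎

**Example 2.** The system $\{c\to acb,\ c\to ac,\ c\to a\}$ is prefix-closed. It is not regular, since $L_S(c)\cap a^*cb^*=\{a^ncb^m\mid n\ge m\}$. Nevertheless, its logic is decidable. By Prop. 1, so is the logic of the infinite system containing $c\to s$ for each $s\in\{a,b\}^*$ with unequal numbers of $a$'s and $b$'s.

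## 5 Encoding Counter Machines

We now show that one descending chain suffices to simulate *lossy* counter machines, and that a second shape makes the simulation exact. A single encoding serves both purposes.

A *machine* with $k$ counters has finitely many transitions $\theta=(q,Z,\delta,q')$, where $Z\subseteq\{1,\dots,k\}$ and $\delta\in\{-1,0,1\}^k$. Such a transition permits a *lossy step* from $(q,n)$ to $(q',n')$, for $n,n'\in\mathbb N^k$, iff $n_i=0$ for all $i\in Z$ and $n'\le n+\delta$. The step is *exact* iff $n'=n+\delta$. Runs begin with all counters at zero. We may assume that they begin with a fixed transition $\theta_0$ for which $Z=\{1,\dots,k\}$ and $\delta=0$.

The existence of an infinite exact run is undecidable [Min67]. The existence of an infinite lossy run cannot be decided in primitive recursive time [Sch10].

We write the counter values of a configuration as $a^{n_1}b\cdots a^{n_k}b\#$. Let $G:=b\{a,b\}^*\#(a^*b)^*$. For $j\in\{-1,0,1\}$ and $\rho\in\{\neq,>\}$, define
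$$U_j:=\{a^nra^m\mid r\in G,\ n+j<m\},\qquad V^\rho_j:=\{a^nra^mb\mid r\in G,\ (n+j)\mathrel\rho m\}.$$
In both cases, $n$ and $m$ are determined by the string. The language $U_j$ is a rational image of $L_<$, and $V_j^\rho$ is a rational image of $L_\rho$.

**Definition 9 (Supporting Bounds and Equality).** Let $S$ be a system in which rules with forward heads have forward tails, and in which $a,b,\#$ are forward characters that head no rule. For a character $c$, let $L^0_S(c):=L_S(c)\cap\{a,b,\#\}^*$.

▶ $S$ *supports bounds* iff it has forward characters $z$ and $c_j$ with $L^0_S(z)=\{a,b,\#\}^*$ and $L^0_S(c_j)=U_j$ for $j\in\{-1,0,1\}$.

▶ $S$ *supports equality* iff, in addition, it has forward characters $c'_j$ with $L^0_S(c'_j)=V_j^\rho$ for $j\in\{-1,0,1\}$ and one fixed $\rho$.

**Lemma 6 (Simulation Lemma).** *If $S$ supports bounds (equality), then from a machine one can compute, in polynomial time, a formula that is satisfiable in an $S$-model iff the machine has an infinite lossy (exact, resp.) run.*

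*Proof.* We use variables $p_{\theta,i}$ for $1\le i\le k+1$, and a variable $f$. Put $P_i:=\bigvee_\theta p_{\theta,i}$. Let $\chi$ be the conjunction of the following formulae, for all $\theta=(q,Z,\delta,q')$ and $1\le i\le k$:

**(E1)** $p_{\theta,i}\to\langle b\rangle(f\land p_{\theta,i+1})\lor\langle a\rangle p_{\theta,i}$, with the second disjunct omitted if $i\in Z$;

**(E2)** $p_{\theta,k+1}\to\langle\#\rangle(f\land\bigvee_{\theta'}p_{\theta',1})$, where $\theta'$ ranges over the transitions leaving $q'$;

**(E3)** $f\land p_{\theta,i}\to[c_{\delta_i}]\neg P_i$;

**(E4)** $f\land p_{\theta,i}\to[c'_{\delta_i}]\neg P_{i+1}$, included only in the exact case.

The required formula is $f\land p_{\theta_0,1}\land[z]\chi$.

*From a model to a run.* Following the witnesses of (E1) and (E2) yields an infinite path on which $\chi$ holds everywhere, and assigns a label $(\theta,i)$ to each position. The character $\#$ divides the path into configurations. We call the positions of a configuration with second label component $i$ its *$i$-th field*. The first configuration reads $b^k\#$.

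Suppose that some configuration is finite, with values $n_1,\dots,n_k$ and transition $\theta$. By (E1), $n_i=0$ for $i\in Z$. Consider a position $m$ steps into field $i\le k$ of the next configuration. It satisfies $P_i$, and it is reached from the start of the current field $i$ by a string in $a^{n_i}Ga^m$. By (E3), $m\le n_i+\delta_i$. Hence, each field of the next configuration ends, and its values satisfy $n'\le n+\delta$.

In the exact case, the position after the closing $b$ of that field satisfies $P_{i+1}$. By (E4), $(n_i+\delta_i)\mathrel\rho n'_i$ fails. For either choice of $\rho$, we obtain $n'_i=n_i+\delta_i$. By induction, the path describes an infinite run.

*From a run to a model.* Write the run along an infinite path and take the $S$-closure. Make $p_{\theta,i}$ true precisely on the $i$-th fields of configurations that are left by $\theta$, and make $f$ true precisely at the first position of each field. Then (E1) and (E2) hold.

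A path from the start of field $i$ with its string in $a^nGa^m$ has $n=n_i$, and it ends $m$ steps into a field of the next configuration. If its endpoint satisfies $P_i$, then this is field $i$, so $m\le n'_i\le n_i+\delta_i$. The string is thus not in $U_{\delta_i}$, which verifies (E3). Likewise, a string in $a^nGa^mb$ that leads to $P_{i+1}$ has $n=n_i$ and $m=n'_i$, which verifies (E4) for exact runs. ∎

**Theorem 2.** *There is a finite system $S_0$ such that $\mathsf{Km}(S_0)$ is decidable but not primitive recursive.*

*Proof.* Let $S_0$ consist of the following rules:
$$z\to\varepsilon\mid az\mid bz\mid\#z,\qquad h\to\varepsilon\mid ah\mid bh,\qquad h'\to\varepsilon\mid hb,$$
$$d\to ada\mid da\mid bh\#h',\qquad c_{-1}\to d,\qquad c_0\to da,\qquad c_1\to daa.$$
The languages of $a,b,\#,z,h,h'$ are regular. With the regular language $R:=\{d\}\cup b\,L_{S_0}(h)\,\#\,L_{S_0}(h')$, we have
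$$L_{S_0}(d)=\{a^nra^m\mid r\in R,\ n\le m\},\qquad L_{S_0}(c_j)=\{c_j\}\cup L_{S_0}(d)\,a^{j+1}.$$
All of these are rational images of $L_<$, and so they are descending by Lem. 2. Decidability follows from Thm. 1. Since $S_0$ supports bounds, the lower bound follows from Lem. 6. ∎

For a family $\mathcal C$ of languages, a *$\mathcal C$-system* is an oriented system $S$ such that $L_S(c)\in\mathcal C$ for all $c\in\Sigma^+$. When $\mathcal C$ is the family of regular languages, the resulting logics are the regular grammar logics with converse.

**Lemma 7.** *If a full trio $\mathcal C$ contains two of $L_<$, $L_>$, $L_{\neq}$, then $\mathsf{Km}(S)$ is undecidable for some $\mathcal C$-system $S$.*

*Proof.* Suppose that $\mathcal C$ contains $L_<$ and $L_\rho$, where $\rho\in\{\neq,>\}$. Take the rules $z\to s$ for $s\in\{a,b,\#\}^*$, the rules $c_j\to s$ for $s\in U_j$, and the rules $c'_j\to s$ for $s\in V^\rho_j$. They form a $\mathcal C$-system that supports equality, so Lem. 6 applies.

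For the remaining pair $L_>$, $L_{\neq}$, take the system for $L_<$, $L_{\neq}$ and exchange the roles of $\Sigma^+$ and $\Sigma^-$. This leaves the logic unchanged, while the languages of the forward characters are reversed and renamed. ∎

**Remark 1.** Orientation cannot be dropped from Thm. 1. In the system just constructed for $\rho$ equal to $>$, declare only the characters $c'_j$ to be backward. The languages of their converses are rational images of $L_<$. All forward characters now have descending languages, yet the logic is still undecidable.

## 6 The Dichotomy

It remains to show that, for visibly pushdown languages, every impurity is witnessed by the three test languages. We first recall the automata and encode their computations, and then extract a periodic witness by means of Ramsey's theorem.

The alphabet of a *visibly pushdown automaton* is divided into calls, returns, and internal characters. A call pushes one stack symbol. A return reads and pops the top symbol, or reads $\bot$ if the stack is empty. Internal characters leave the stack alone, and only returns inspect it. Acceptance is by final state. Such automata can be determinized, and their languages are effectively closed under reversal, with calls and returns exchanged [AM09]. We fix a complete deterministic automaton with states $Q$, accepting a language $L$.

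**Definition 10 (Codes).** Factor a string as $s=s_{h+1}s_h\cdots s_1$, where $s_{h+1}$ has no unmatched call and each other factor is a call followed by a well-matched string. The *left code* $\kappa(s)$ is the infinite word $k_1\cdots k_{h+1}\Box\Box\cdots$, where

▶ for $j\le h$, the letter $k_j$ records the state before $s_j$, the symbol pushed by its first character, and the state after $s_j$;

▶ $k_{h+1}$ records the state after $s_{h+1}$.

Factor a string as $t=t_1\cdots t_gt_{g+1}$, where $t_{g+1}$ has no unmatched return and each other factor is a well-matched string followed by a return. The *right code* $\lambda(t)$ is the infinite word $f_1\cdots f_gF\Box\Box\cdots$, where

▶ $f_j$ maps a state and a top symbol (or $\bot$) to the state reached after reading $t_j$;

▶ $F\subseteq Q$ is the set of states from which $t_{g+1}$ leads to a final state.

Both kinds of codes are over finite alphabets. We write $\kappa\otimes\lambda$ for the word of pairs of corresponding letters. Two facts follow directly from the definition.

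**(F1)** There is a deterministic finite automaton $\mathcal A$ that reads $\kappa(s)\otimes\lambda(t)$ and, at the letter $F$, enters a sink *yes* or a sink *no* according to whether $st\in L$. It starts from the state reached after $s$, which is recorded in $k_1$, and applies each $f_j$ to its current state and the stack symbol in position $j$. If that position holds no stack symbol, it uses $\bot$.

**(F2)** An infinite word is a left (right) code provided that it starts with the first letter of such a code, each of its two-letter factors occurs in such a code, and it is eventually $\Box$. To obtain a string with this code, fix for each letter one factor that gives rise to it, with $\varepsilon$ for $\Box$. Then concatenate these factors from right to left (left to right, resp.).

**Lemma 8 (Extraction Lemma).** *Let $L$ be a visibly pushdown language. If $L$ is not ascending, then $L_<$ or $L_{\neq}$ is a rational image of $L$. If $\mathcal Q(L)$ has a descending chain, then $L_<$ is a rational image of $L$.*

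*Proof.* Choose $A_1,A_2,\ldots\in\mathcal Q(L)$ with $A_i\not\subseteq A_j$ for $i<j$. For the second claim, choose them to be a descending chain. For $i<j$, pick $t_{ij}\in A_i\setminus A_j$, and pick $s_{ij}$ with $t_{ij}\in s_{ij}^{-1}L\subseteq A_i$. Then
$$s_{ij}t_{ij}\in L,\qquad s_{jk}t_{ij}\notin L\qquad(i<j<k).\tag{1}$$
In the case of a descending chain, we also have
$$s_{kl}t_{ij}\notin L\qquad(i<j<k<l).\tag{2}$$
Let $\xi_{ij}:=\kappa_{ij}\otimes\lambda_{ij}$, where $\kappa_{ij}:=\kappa(s_{ij})$ and $\lambda_{ij}:=\lambda(t_{ij})$.

*Step 1: Taking limits.* The space of infinite words over a finite alphabet is compact. By a diagonal argument, we may pass to a subsequence of the indices such that the limits
$$\xi_i=\kappa_i\otimes\lambda_i:=\lim_j\xi_{ij},\qquad\xi_\infty=\kappa_\infty\otimes\lambda_\infty:=\lim_i\xi_i$$
exist. Thinning out again and renumbering, we obtain positions $0<n_1<n_2<\cdots$ such that, for all $i<j$:

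(a) $\xi_j$ agrees with $\xi_\infty$ before position $n_j$;

(b) $\xi_{ij}$ agrees with $\xi_i$ before position $n_j$;

(c) the letter $F$ of $\lambda_{ij}$ occurs before position $n_{j+1}$.

Indeed, given $n_j$, we choose the $j$-th index large enough for (a) and (b), and then choose $n_{j+1}$ large enough for (c). These properties survive passing to further subsequences.

*Step 2: Applying Ramsey's theorem.* We may now assume that the following data do not depend on the pair $i<j$:

▶ the state $p$ of $\mathcal A$ after $n_i$ letters of $\xi_\infty$;

▶ its state $p^+$ after $n_j$ letters of $\xi_i$;

▶ its state $p^-$ after $n_j$ letters of $\kappa_\infty\otimes\lambda_i$;

▶ the letter of $\xi_\infty$ just before position $n_i$, and the letter of $\xi_i$ just before position $n_j$.

Let $\pi\otimes\pi'$ be the part of $\xi_\infty$ before position $n_2$; it leads $\mathcal A$ to $p$. Let $\alpha\otimes\alpha'$, $\beta\otimes\beta'$, and $\mu\otimes\mu'$ be the factors of $\xi_\infty$, $\xi_2$, and $\xi_1$, respectively, on the interval $[n_2,n_3)$. Let $\gamma\otimes\gamma'$ be the suffix of $\xi_{12}$ from position $n_2$ onward. By (c), only the first $n_3-n_2$ letters of $\gamma$ and $\gamma'$ affect the runs below.

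Using (a), (b), and (1), we read off the following transitions of $\mathcal A$:

| From | Reading | To | Taken from the run on |
|---|---|---|---|
| $p$ | $\alpha\otimes\alpha'$ | $p$ | $\xi_\infty$ |
| $p$ | $\beta\otimes\beta'$ | $p^+$ | $\xi_2$ |
| $p^+$ | $\mu\otimes\mu'$ | $p^+$ | $\xi_1$ |
| $p^+$ | $\gamma\otimes\gamma'$ | *yes* | $\xi_{12}$ |
| $p$ | $\alpha\otimes\beta'$ | $p^-$ | $\kappa_\infty\otimes\lambda_2$ |
| $p^-$ | $\alpha\otimes\mu'$ | $p^-$ | $\kappa_\infty\otimes\lambda_1$ |
| $p^-$ | $\beta\otimes\gamma'$ | *no* | $\kappa_{23}\otimes\lambda_{12}$ |
| $p^-$ | $\alpha\otimes\gamma'$ | $e$ | $\kappa_{34}\otimes\lambda_{12}$ |

Here $e$ is one of the two sinks. For a descending chain, $e$ is *no* by (2).

*Step 3: Pumping.* For $n,k,i,l\ge0$, consider the words
$$\kappa^{n,k}:=\pi\,\alpha^{n+1}\beta\,\mu^k\gamma,\qquad\lambda^{i,l}:=\pi'\,\alpha'^{\,i}\beta'\,\mu'^{\,l}\gamma'.$$
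By the last item of Step 2, the words $\pi$ and $\alpha$ end in the same letter, which is followed by $\alpha$ in $\kappa_\infty$ and by $\beta$ in $\kappa_2$. Likewise, $\beta$ and $\mu$ end in the same letter, which is followed by $\mu$ in $\kappa_1$ and by $\gamma$ in $\kappa_{12}$. The same holds for the primed words. By (F2), therefore, $\kappa^{n,k}$ and $\lambda^{i,l}$ are the codes of strings
$$s^{n,k}=u_4u_3^ku_2u_1^{n+1}u_0,\qquad t^{i,l}=v_0v_1^iv_2v_3^lv_4,$$
for fixed strings $u_0,\dots,u_4,v_0,\dots,v_4$. It follows that
$$L':=\{a^nb^m\mid s^{n,k}t^{i,l}\in L\text{ for some }k,i,l\text{ with }i+l=m\}$$
is a rational image of $L$. We determine $L'$ from the table.

▶ If $n<m$, take $i=n+1$ and $k=l=m-n-1$. The first four rows lead to *yes*.

▶ If $n\ge m$, then for every choice of $k,i,l$ with $i+l=m$, the part $\alpha'^{\,i}\beta'\mu'^{\,l}$ is read against $\alpha^{m+1}$, which leads to $p^-$. Next, $\gamma'$ is read against $\beta$ if $n=m$, giving *no*. It is read against $\alpha$ if $n>m$, giving $e$.

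Thus, $L'=L_<$ if $e$ is *no*, and $L'=L_{\neq}$ if $e$ is *yes*. ∎

We can now prove our main classification. The families that it covers include the regular languages and the context-free languages, as well as the full trio generated by any single visibly pushdown language.

**Theorem 3 (Dichotomy).** *Let $\mathcal C$ be the full trio generated by a set of visibly pushdown languages. The following are equivalent.*

*(i) $\mathsf{Km}(S)$ is decidable for every $\mathcal C$-system $S$.*

*(ii) Every $\mathcal C$-system has the global finite model property.*

*(iii) $\mathcal C$ is pure.*

*(iv) $\mathcal C$ contains at most one of $L_<$, $L_>$, $L_{\neq}$.*

*Proof.* Claim (iii) implies (ii) by Thm. 1. Claim (ii) implies (i) by Lem. 1, as all members of $\mathcal C$ are context-free. Claim (i) implies (iv) by Lem. 7. We assume (iv) and distinguish three cases.

▶ If $L_<,L_{\neq}\notin\mathcal C$, then every generator is ascending by Lem. 8.

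▶ If $L_>,L_{\neq}\notin\mathcal C$, then Lem. 8 shows that the reversal of every generator is ascending. So every generator is descending by Lem. 2(i).

▶ If $L_<,L_>\notin\mathcal C$, then by Lem. 8 there is no descending chain in the lattice of a generator or of its reversal. So every generator is flat.

In each case, Lem. 2(ii) yields (iii). ∎

**Corollary 2.** *Among the full trios generated by visibly pushdown languages, exactly three are maximal with the properties of Thm. 3. They are generated by the ascending, the descending, and the flat visibly pushdown languages, respectively.*

*Proof.* These three families are pure by Lem. 2, and every pure family under consideration is contained in one of them. They are pairwise incomparable by Ex. 1, since $L_>$, $L_<$, and $L_{\neq}$ are visibly pushdown languages. ∎

**Corollary 3.** *Given finitely many visibly pushdown automata, one can decide whether the full trio generated by their languages has the properties of Thm. 3.*

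*Proof.* Call a choice of states and words a *pattern* iff $\pi\otimes\pi'$ leads to $p$, the eight transitions of the table hold, and all of the words $\kappa^{n,k}$ and $\lambda^{i,l}$ are codes. The letters of codes and their two-letter factors are computable from the automaton. We may truncate $\gamma$ and $\gamma'$ to the common length of the other six blocks, requiring only that they can be completed. By (F2), being a pattern is then a regular condition on $\pi\otimes\pi'$ and on the tuple of eight blocks. The existence of a pattern with a prescribed sink $e$ is therefore decidable.

By the proof of Lem. 8, together with Lem. 2(ii) and Ex. 1, a pattern exists iff $L$ is not ascending. Similarly, a pattern in which $e$ is *no* exists iff $\mathcal Q(L)$ has a descending chain. Applying both tests to $L$ and $L^R$ determines which types $L$ has. ∎

## 7 Conclusion and Future Work

We have shown that the languages in propagation rules need not be regular for a grammar logic with converse to be decidable. For oriented systems, any one of the three infinite shapes can be tolerated in the quotient lattices. For families generated by visibly pushdown languages, any two of them together lead to undecidability.

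The limits of these results suggest several further questions. Thm. 1 applies to individual systems with arbitrary languages, whereas its converse in Thm. 3 concerns families, and only those generated by visibly pushdown languages. We do not know the exact criterion for arbitrary full trios of context-free languages. Moreover, the systems in Lem. 7 have context-free, but infinite, sets of rules, so we do not obtain a classification of individual finite systems. By Rmk. 1, systems that are not oriented will require a different invariant.

Finally, our decision procedure runs a search for proofs in parallel with a search for finite models. It would be interesting to turn the two bounds of Def. 7 into a blocking condition for the nested calculi of [TIG12, Lyo21]. By Thm. 2, no such procedure can have a primitive recursive running time.
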